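\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{questions}[theorem]{Questions}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}

\title{On divisibility and singletons in power semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under setwise multiplication, the non-empty subsets of a semigroup make up its large power semigroup. Li, Tringali, and Wang recently showed that singletons are preserved by all isomorphisms between hereditary, union-closed subsemigroups of the large power semigroups of cancellative semigroups.

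We give a shorter, self-contained proof. Instead of counting the solutions of an equation $AZ = BC$, we ask whether $C$ divides each of them. Elements of finite and infinite order are then handled together, and no enumeration or description of units is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Two subsets $X$ and $Y$ of a semigroup $S$ can be multiplied by the rule
\[
XY := \{xy : x \in X,\ y \in Y\}
\]
(our conventions are collected at the end of this section). With this product, the non-empty subsets of $S$ become the \evid{large power semigroup} $\PP(S)$, and the finite ones among them become the \evid{finitary power semigroup} $\PP_\fin(S)$.

How much these semigroups remember about $S$ is a problem that goes back to Tamura and Shafer~\cite{TS}. We are concerned with the following two forms of it.

\begin{questions}\label{que:main}
Suppose that $H$ and $K$ belong to a given class of semigroups, and that $\Phi$ is an isomorphism $\PP(H) \to \PP(K)$ or $\PP_\fin(H) \to \PP_\fin(K)$.
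\begin{enumerate}[label=\textup{(\arabic*)}]
\item Must $H$ be isomorphic to $K$?
\item Must $\Phi$ send singletons to singletons?
\end{enumerate}
\end{questions}

For large power semigroups, the first question has a negative answer in general~\cite{Mog} and a positive one for groups~\cite{Sha}, semilattices~\cite{Kob}, Clifford semigroups~\cite{GZ}, and inverse semigroups~\cite{LT-inverse}. Tringali~\cite{Tri} answered both questions affirmatively for cancellative commutative semigroups, where the singletons turn out to be exactly the cancellative elements of the power semigroup. He also observed that this description fails in free semigroups on two or more letters. The non-commutative case, recorded as open by Garc\'ia-S\'anchez and Tringali~\cite{GT}, was settled by Li, Tringali, and Wang~\cite{LTW}.

Their main theorem covers more than $\PP(S)$ and $\PP_\fin(S)$. Call a family of sets \evid{hereditary} if non-empty subsets of its members are members, and \evid{union-closed} if the union of any two members is a member. Then \cite[Theorem~3.2]{LTW} says that, for cancellative $H$ and $K$, an isomorphism between hereditary, union-closed subsemigroups of $\PP(H)$ and $\PP(K)$ preserves singletons.

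The proof in~\cite{LTW}, the only earlier one we know of, recognizes a singleton $C$ by the existence of a set $A$ for which $AZ = A^3$ and $AZ = A^3C$ have exactly two solutions each. The count is taken from a Fibonacci formula of Liu and Tringali~\cite[Proposition~3.2]{LT-groups} and requires an element of infinite order, whose existence must then be transferred from $H$ to $K$. The criterion does fail without such an element: over the group of order two, no equation $AZ = B$ has exactly two solutions. Torsion semigroups therefore receive a second proof, which identifies them as groups and determines the identity and the units of a hereditary submonoid of a power semigroup.

Here we replace counting by divisibility. The image $C$ of a singleton is right cancellative and, unless it is idempotent, divides every solution of a suitable equation. If $C$ had two elements, two of these solutions would cover a product $YC$, while their quotients by $C$ would both miss the same point of $Y$. Cancelling $C$ shows this to be impossible. The argument does not involve orders of elements, units, or any outside result. It also asks less of the domain of the isomorphism (Theorem~\ref{thm:main}).

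Several ingredients are borrowed. The idea of transporting the cancellativity of a singleton along an isomorphism comes from~\cite{Tri}. Producing solutions by deleting one point from a product is the device of \cite[Lemma~2.1]{LTW}, with a commutative precursor in \cite[Proposition~1]{Tri}. Equations with coefficient $\{x, x^2\}$ are used in \cite[Lemma~2.2]{LTW}, following~\cite{LT-groups}. What we add is the divisibility condition and the covering argument just described.

\subsection*{Generalities}
Semigroups are written multiplicatively and need not have an identity. An element $c$ of a semigroup $T$ is \evid{left} (resp., \evid{right}) \evid{cancellative} if $t \mapsto ct$ (resp., $t \mapsto tc$) is injective on $T$. It is \evid{cancellative} if it is both, and $T$ is cancellative if all its elements are. We abbreviate $X\{y\}$ to $Xy$ and $\{y\}X$ to $yX$, and we use without comment that setwise multiplication distributes over unions.

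\section{Dividing solutions}\label{sec:dividing}

Let $c$ be an element of a semigroup $T$. We call a triple $(a,u,v)$ of elements of $T$ a \evid{witness} for $c$ if
\begin{enumerate}[label=\textup{(\textsc{w}\arabic*)}]
\item\label{w1} $u \ne v$ and $au = av$;
\item\label{w2} every solution $z \in T$ of $az = auc$ has the form $z = wc$ with $w \in T$.
\end{enumerate}
Since only the multiplication of $T$ is involved, an isomorphism carries a witness for $c$ to a witness for the image of $c$. The two lemmas below relate witnesses to singletons, one in each direction.

\begin{lemma}\label{lem:cover}
Let $\E$ be a hereditary, union-closed subsemigroup of $\PP(K)$, where $K$ is a cancellative semigroup. If $C$ is right cancellative in $\E$ and has a witness in $\E$, then $C$ is a singleton.
\end{lemma}

\begin{proof}
Let $(A,U,V)$ be a witness for $C$. After swapping $U$ and $V$ if necessary, we can pick $y \in V \setminus U$. Put $Y := U \cup V \in \E$, so that $AY = AU$, and define
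\[
Z_c := YC \setminus \{yc\}, \qquad \text{for } c \in C.
\]
As $y \notin U$, cancellation in $K$ gives $Uc \subseteq Z_c$. Hence $Z_c$ is non-empty and belongs to $\E$. Moreover $Ayc \subseteq AYc = AUc \subseteq AZ_c$, and so
\[
AZ_c = AZ_c \cup Ayc = AYC = AUC.
\]
By~\ref{w2}, we have $Z_c = W_cC$ for some $W_c \in \E$. Note that $y \notin W_c$, because $yc \notin Z_c$.

Suppose that $c$ and $d$ are distinct elements of $C$. Then $yc \ne yd$, whence
\[
YC = Z_c \cup Z_d = (W_c \cup W_d)C.
\]
Cancelling $C$ in $\E$ leaves $Y = W_c \cup W_d$. This is a contradiction, since $y$ lies in $Y$ but in neither $W_c$ nor $W_d$.
\end{proof}

\begin{lemma}\label{lem:witness}
Let $\D$ be a union-closed subsemigroup of $\PP(H)$, where $H$ is a semigroup. If $x \in H$ is cancellative, $x^2 \ne x$, and $\{x\} \in \D$, then $\{x\}$ has a witness in $\D$.
\end{lemma}

\begin{proof}
Every non-empty finite set of positive powers of $x$ is a finite union of powers of $\{x\}$, and so lies in $\D$. Take
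\[
A := \{x, x^2\}, \qquad U := \{x, x^3\}, \qquad V := \{x, x^2, x^3\}.
\]
From $x^2 \ne x$ we get $x^3 \ne x^2$, so $U \ne V$. Since $AU = AV = \{x^2, x^3, x^4, x^5\}$, condition~\ref{w1} holds.

If $Z \in \D$ and $AZ = AUx$, then $xZ \subseteq \{x^3, x^4, x^5, x^6\}$, and cancelling $x$ on the left gives $Z \subseteq \{x^2, x^3, x^4, x^5\}$. Thus $Z = Wx$ for a non-empty $W \subseteq \{x, x^2, x^3, x^4\}$. As $W \in \D$, condition~\ref{w2} holds as well.
\end{proof}

\section{Main result}\label{sec:main-result}

The theorem of Li, Tringali, and Wang is the last assertion of the following statement, in the case where $\D$ is also hereditary.

\begin{theorem}\label{thm:main}
Let $H$ be a semigroup and $K$ a cancellative semigroup. Let $\Phi$ be an isomorphism from a union-closed subsemigroup $\D$ of $\PP(H)$ to a hereditary, union-closed subsemigroup $\E$ of $\PP(K)$. Then $\Phi(\{x\})$ is a singleton for every cancellative $x \in H$ with $\{x\} \in \D$. In particular, if $H$ is cancellative, then $\Phi$ sends singletons to singletons.
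\end{theorem}

\begin{proof}
Put $C := \Phi(\{x\})$. Since $x$ is cancellative in $H$, the equality $Xx = Yx$ forces $X = Y$ for all $X, Y \subseteq H$. So $\{x\}$ is right cancellative in $\D$, and therefore $C$ is right cancellative in $\E$.

If $x^2 \ne x$, then $\{x\}$ has a witness by Lemma~\ref{lem:witness}. Hence so does $C$, and $C$ is a singleton by Lemma~\ref{lem:cover}.

If $x^2 = x$, then $C^2 = C$. For $c \in C$, we have $\{c\} \in \E$ and $(cC)C = \{c\}C$. Cancelling $C$ gives $cC = \{c\}$, and so $|C| = |cC| = 1$.
\end{proof}

In particular, we recover the answer to Questions~\ref{que:main} given in \cite[Corollary~3.3]{LTW}.

\begin{corollary}\label{cor:powers}
Let $H$ and $K$ be cancellative semigroups, and let $\Phi$ be an isomorphism $\PP(H) \to \PP(K)$ or $\PP_\fin(H) \to \PP_\fin(K)$. There is then an isomorphism $\phi \colon H \to K$ such that $\Phi(\{x\}) = \{\phi(x)\}$ for all $x \in H$.
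\end{corollary}

\begin{proof}
Large and finitary power semigroups are hereditary and union-closed, so Theorem~\ref{thm:main} applies to both $\Phi$ and $\Phi^{-1}$. The formula in the statement therefore defines a bijection $\phi \colon H \to K$. It is a homomorphism because $\Phi(\{xy\}) = \Phi(\{x\})\Phi(\{y\})$ for all $x, y \in H$.
\end{proof}

\section*{AI disclaimer}

This note was written by an AI system. The ideas it takes from earlier work are identified in Section~\ref{sec:introduction}.

\end{document}
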